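\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{Persistence and Galois Conjugates on All Veins of the Mandelbrot Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the persistence theorem for the Master Teapot of every vein in the Mandelbrot set. For every vein ending at a dyadic tip, we show that the teapot defined by eigenvalues equals the one defined by Galois conjugates. For principal veins this was conjectured by Lindsey, Tiozzo and Wu. As an application, the teapot of each non-real principal vein has infinitely many connected components. The proofs combine a kneading determinant for arbitrary veins with an irreducibility theorem of Schinzel.
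\end{abstract}

\section{Introduction}

A postcritically finite (PCF) polynomial $f_c(z)=z^2+c$ acts on its Hubbard tree as a Markov map, with the critical orbit and the branch points as vertices. Let $M_c$ be the transition matrix and $Z(c)$ its set of nonzero eigenvalues. The leading eigenvalue $\lambda(c)$ is the \emph{growth rate} of $f_c$, and $\log\lambda(c)$ is the \emph{core entropy}. We call $c$ a \emph{center} if $0$ is periodic of period at least $2$.

W.~Thurston \cite{Thu14} plotted the pairs $(z,\lambda(c))$, with $c$ a real center and $z$ a Galois conjugate of $\lambda(c)$. The closure of this set is his \emph{Master Teapot}. He observed that a point of the unit disk $\D$ which appears at some height stays present at all greater heights. This \emph{persistence} was proved by Bray, Davis, Lindsey and Wu \cite{BDLW21}.

Lindsey, Tiozzo and Wu \cite{LTW25} extended persistence to the principal veins, by transporting real itineraries through the Branner--Douady surgery. Their teapots are made of eigenvalues, and they conjectured that Galois conjugates give the same sets \cite[Conjecture 1.9]{LTW25}. Wu \cite{Wu23} proved persistence for some further families of tree maps, and asked for a result covering all veins. The goal of this paper is to settle both problems.

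\subsection{Teapots for arbitrary veins}

The \emph{wake} $W(c)$ of a center $c$ is the open region containing $c$ that is cut off by the two parameter rays landing at the root of its hyperbolic component. For $b$ in the Mandelbrot set, the \emph{vein} to $b$ is the set
\[
\V=\V_b:=\{c \text{ a center} : b\in W(c)\}
\]
of centers met on the way from the main cardioid to $b$. We set $\lambda_\V:=\sup_{c\in\V}\lambda(c)$. The vein is \emph{dyadic} if $b$ is the landing point of a parameter ray of nonzero dyadic angle. Principal veins are dyadic, and every center lies on a dyadic vein.

As in \cite{LTW25}, let $\mathcal Z(\lambda)$ be the intersection of the sets $Z(c)$ over all $c\in\V$ with $\lambda(c)=\lambda$.

\begin{definition}
The \emph{Master Teapot} and the \emph{Galois teapot} of $\V$ are
\begin{align*}
\Upsilon_\V&:=\overline{\{(z,\lambda(c)) : c\in\V,\ z\in\mathcal Z(\lambda(c))\}},\\
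\Upsilon_\V^{\Gal}&:=\overline{\{(z,\lambda(c)) : c\in\V,\ z\text{ is a Galois conjugate of }\lambda(c)\}}.
\end{align*}
\end{definition}

Clearly $\Upsilon^{\Gal}_\V\subseteq\Upsilon_\V$. Our main result is the following.

\begin{theorem}\label{T:main}
Let $\V$ be any vein with $\lambda_\V>1$.
\begin{enumerate}
\item If $z\in\D$ and $(z,\lambda)$ lies in $\Upsilon_\V$ or in $\Upsilon_\V^{\Gal}$, then $\{z\}\times[\lambda,\lambda_\V]$ lies in the same set.
\item Both teapots contain the cylinder $S^1\times[1,\lambda_\V]$.
\item The two teapots agree at all heights $\lambda<\lambda_\V$. If the supremum $\lambda_\V$ is not attained, as is the case on every dyadic vein, then $\Upsilon_\V=\Upsilon^{\Gal}_\V$.
\end{enumerate}
\end{theorem}

When $\lambda_\V$ is attained, we do not claim that the two top slices agree.

\begin{corollary}\label{C:conj}
Conjecture 1.9 of \cite{LTW25} holds: for all coprime $0<p<q$, the teapot $\Upsilon_{p/q}$ of the $\frac pq$-principal vein equals its Galois teapot.
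\end{corollary}

\subsection{Irreducible Markov polynomials}

The characteristic polynomial of $M_c$ can be reducible. We show that the centers where this is caused only by trivial factors are abundant on every vein.

\begin{theorem}\label{T:irred}
Let $\V$ be a vein, $c_0\in\V$, and $\lambda(c_0)\le\mu_1<\mu_2\le\lambda_\V$. There is a sequence of centers $c_N\in\V$ with $\mu_1<\lambda(c_N)<\mu_2$ such that:
\begin{enumerate}
\item the characteristic polynomial of $M_{c_N}$ is the minimal polynomial of $\lambda(c_N)$, times cyclotomic polynomials and a monomial;
\item every point of $S^1\cup(Z(c_0)\cap\D)$ is a limit of Galois conjugates $z_N$ of $\lambda(c_N)$.
\end{enumerate}
\end{theorem}

On the real vein, Tiozzo \cite{Tio20} obtained irreducible kneading polynomials from Eisenstein's criterion. Building on this, Lindsey and Wu \cite{LW23} showed that inside the disk reducible polynomials add no points to Thurston's teapot.

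From \cite{BDLW21} we take the idea of building a critical orbit which first follows one map and then another. We replace the combinatorics of words by the geometry of a single Hubbard tree. Counting precritical points in this tree, in the spirit of Milnor--Thurston \cite{MT88} and Dudko--Schleicher \cite{DS20}, gives a kneading determinant for the whole vein (Theorem \ref{T:knead}). It leads to polynomials $A(t)\pm t^mB(t)$; special sequences of this shape were computed by Jung \cite{Jun14}. We then factor them using a theorem of Schinzel.

\subsection{The Thurston set}

Over the whole Mandelbrot set, eigenvalues and conjugates also fill out the same set.

\begin{corollary}\label{C:global}
The closure of the set of Galois conjugates of growth rates of all centers equals the closure of $S^1\cup\bigcup_c Z(c)$, where $c$ runs over all centers.
\end{corollary}

Let $\Sigma_{p/q}$ be the closure of the set of all eigenvalues of centers on the $\frac pq$-principal vein. Its part in $\{|z|\ge1\}$ is path connected \cite[Theorem 1.7]{LTW25}. In the real case, the entire Thurston set \cite{Tio20} and the teapot \cite{BDLW21} are connected. This fails on every other principal vein.

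\begin{theorem}\label{T:disc}
If $q\ge3$, then $\{-\frac12\}$ is a connected component of $\Sigma_{p/q}$, and both $\Sigma_{p/q}$ and $\Upsilon_{p/q}$ have infinitely many connected components.
\end{theorem}

\subsection*{Structure of the paper}
Section \ref{S:back} recalls how cycles correspond to wakes. Section \ref{S:char} places a dyadic vein inside the Hubbard tree of its tip, and Section \ref{S:knead} develops the kneading theory. Section \ref{S:renorm} deals with renormalization. Theorem \ref{T:irred} is proved in Section \ref{S:irred}, and Theorem \ref{T:main} with Corollary \ref{C:conj} in Section \ref{S:pers}. Section \ref{S:set} treats the Thurston set.

\section{Background on Hubbard trees and wakes}\label{S:back}

We refer to \cite{DH84} for the basic properties of Hubbard trees. We write $[x,y]$ for the arc joining two points of a tree. For power series $P,Q$ with constant term $1$, we write $P\doteq Q$ if $P/Q$ is, up to sign, a quotient of products of cyclotomic polynomials.

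\subsection{Cycles and transition matrices}

Let $f$ be a PCF quadratic polynomial. Let $X$ be a finite forward invariant subset of its Hubbard tree which contains the branch points of its convex hull $T_X$. If $f$ is critically periodic, we also require $0\in X$. We call $X$ a \emph{vertex set}; it cuts $T_X$ into edges. Let $N_X$ be the matrix whose $(e',e)$ entry counts the subarcs of $e$ that $f$ maps homeomorphically onto $e'$.

\begin{lemma}\label{L:euler}
We have $\det(I-tN_X)\doteq\prod_O(1-t^{|O|})$, where $O$ runs over the cycles of $f$ contained in $T_X$.
\end{lemma}

\begin{proof}
The determinant is the product of $1-t^{n}$ over the primitive closed paths in the graph of $N_X$, where $n$ is the length of the path. Such a path gives a subarc of its first edge which $f^n$ maps homeomorphically onto that edge, and hence a fixed point of $f^n$. Two fixed points would bound an arc mapped homeomorphically onto itself. Since $f$ is expanding on its Julia set, such an arc meets the Fatou set, so it contains a point of the critical cycle. Conversely, a cycle in $T_X\setminus X$ follows a unique closed path. Only finitely many primitive paths follow a periodic point of $X$, so paths and cycles correspond with finitely many exceptions.
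\end{proof}

\subsection{Cycles and wakes}

Call a cycle \emph{biaccessible} if at least two external rays land at each of its points.

\begin{theorem}[{\cite[Theorems 1.1, 1.2 and \S6]{Mil00}}]\label{T:milnor}
Let $b$ be PCF. Each biaccessible cycle of $f_b$ has exactly one point $y$ such that one of the sectors cut out by the rays at $y$ contains $b$ and no point of the cycle. This sector does not contain $0$, and its boundary angles are those of the wake of a center $c$. This defines a bijection between the biaccessible cycles of $f_b$ and $\V_b$. The period $k(c)$ of the cycle depends only on $c$.
\end{theorem}

In particular $y\in[0,b]$, so biaccessible cycles lie in the Hubbard tree. Conversely, a cycle in the tree which misses the critical orbit consists of cut points of the filled Julia set, so it is biaccessible. Lemma \ref{L:euler} gives
\begin{equation}\label{E:wakes}
\det(I-tM_b)\doteq\prod_{c\in\V_b}\bigl(1-t^{k(c)}\bigr).
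\end{equation}

\section{Characteristic points}\label{S:char}

In Sections \ref{S:char}--\ref{S:irred} we fix a dyadic vein $\V=\V_v$. We write $f=f_v$, and $T$ for its Hubbard tree. The critical value $v$ eventually lands on the fixed point $\beta$. Both are endpoints of $T$, and $v,\alpha,0,-\alpha,\beta$ lie on $[v,\beta]$ in this order, where $\alpha$ is the other fixed point. The point $0$ has valence two, and $f$ is injective on the closure of any connected subset of $T\setminus\{0\}$.

A point $\zeta$ is \emph{precritical of step $m\ge1$} if $f^m(\zeta)=v$. The iterate $f^m$ is injective on an arc if and only if the interior of the arc has no precritical point of step at most $m$. Precritical points are dense in $T$, and therefore
\begin{equation}\label{E:exp}
\text{no iterate of $f$ maps a nondegenerate subtree injectively into itself.}
\end{equation}

\subsection{The vein inside the tree}

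Order $[\alpha,v]$ from $\alpha$ up to $v$. For $s\in[\alpha,v)$, let $H(s)$ be the component of $T\setminus\{s\}$ containing $v$, and set $H(v)=\emptyset$. A \emph{side branch} at $s$ is a component of $T\setminus\{s\}$ containing neither $0$ nor $v$.

\begin{definition}
A point $s\in[\alpha,v]$ is \emph{characteristic} if its orbit avoids $H(s)$. Let $\K$ be the set of characteristic points, and $\Per\subset\K$ the set of periodic ones.
\end{definition}

Periodic characteristic points are classical; see \cite{BKS11}. Each condition $f^k(s)\in H(s)$ is open in $s$, so $\K$ is closed. No point of $\K$ is precritical.

Since $f$ maps $(0,\alpha)$ onto $(v,\alpha)$, the point $y$ of Theorem \ref{T:milnor} lies in $[\alpha,v)$. Thus every cycle in $T$ other than $\{\beta\}$ contains exactly one point of $\Per$, and we obtain a bijection $y\mapsto c_y$ from $\Per$ to $\V$. If $y'<y$, the sector at $y$ is nested in the sector at $y'$, and so are the wakes. A center lies in its own wake and in no smaller one, so $\V_{c_y}=\{c_{y'}:y'\le y\}$. For $s\in\K$ set
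\[
E_s(t):=\prod_{y\in\Per,\ y\le s}\bigl(1-t^{\mathrm{per}(y)}\bigr).
\]
Then \eqref{E:wakes} becomes
\begin{equation}\label{E:E}
\det(I-tM_{c_y})\doteq E_y\quad(y\in\Per),\qquad \det(I-tM_v)\doteq E_v.
\end{equation}

\begin{lemma}\label{L:side}
The orbit of a point $s\in\K$ never enters a side branch at $s$.
\end{lemma}

\begin{proof}
Let $B$ be a side branch at $s$, and suppose $k\ge1$ is minimal with $f^k(s)\in B$. Let $B'$ be the component of $f^{-k}(B)$ containing $s$. For $1\le j\le k$, the connected set $f^j(B')$ contains $f^j(s)\notin H(s)$. If it contained $v$ it would contain $s$, giving $f^{k-j}(s)\in B$, which is false. So $0\notin f^j(B')$ for $0\le j<k$, and $f^k$ is injective on $\overline{B'}$.

Boundary points of $B'$ map to $s$, so there is at most one. Since $0\notin B'$, it lies in $[0,s)$. Hence $B\subset B'$, and $f^k$ maps $\overline B$ injectively into itself. This contradicts \eqref{E:exp}.
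\end{proof}

For an eventually periodic $a\in\K$, let $T_a$ be the convex hull of $\alpha$ and the orbit of $a$. Let $X_a$ consist of $\alpha$, the orbit of $a$, and the branch points of $T_a$. Thus $T_v=T$.

\begin{lemma}\label{L:Ta}
The set $X_a$ is a vertex set with hull $T_a$, and $f$ maps branch points of $T_a$ to branch points of $T_a$. An orbit which starts in $T_a$ stays in $T_a$ if and only if it avoids $H(a)$. Consequently $\det(I-tN_X)\doteq E_a$ for every vertex set $X$ with hull $T_a$.
\end{lemma}

\begin{proof}
The tree $T_a$ misses $H(a)$. The image of $[\alpha,f^k(a)]$ is contained in $[\alpha,f^{k+1}(a)]\cup[\alpha,v]$, so $f(T_a)\subseteq T_a\cup[a,v]$. This gives the second claim. By Lemma \ref{L:side}, $a$ is an endpoint of $T_a$ (or $T_a=\{\alpha\}$), so $T_a\cup[a,v]$ has the same branch points as $T_a$. Since $f$ is locally injective at branch points, the first claim follows. Finally, apart from $\{\beta\}$, the cycles in $T_a$ are those whose characteristic point is at most $a$. Now apply Lemma \ref{L:euler}.
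\end{proof}

\subsection{Neighbors of a characteristic point}

Let $a\in\Per$. Let $n(a)$ be the least $n\ge1$ such that $f^n$ fixes $a$ and the germ of $[a,v]$ at $a$. Let $S(a)$ be the component of $f^{-n(a)}(H(a))$ containing that germ.

\begin{lemma}\label{L:strip}
Write $n=n(a)$, $F=f^n$ and $S=S(a)$.
\begin{enumerate}
\item We have $S\subseteq H(a)$, and $f^j(S)\cap H(a)=\emptyset$ for $0<j<n$.
\item There is a point $\zeta=\zeta(a)\in S\cap(a,v)$ such that $F$ is injective on the closure of each of the two components of $S\setminus\{\zeta\}$. Moreover $F$ maps $[a,\zeta]$ homeomorphically onto $[a,v]$, and $F(s)>s$ for $s\in(a,\zeta]$.
\item There is a point $a^+\in\Per\cap S$ of period $n$, with $a^+>\zeta$, such that $F$ maps $[\zeta,a^+]$ homeomorphically onto $[v,a^+]$. The arc $(a,a^+)$ contains no characteristic point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $0\le j\le n$ the connected set $f^j(S)$ misses the cycle of $a$, because $F(S)$ does. So it lies in $H(a)$ or is disjoint from it. In the first case $f^j$ fixes $a$ and the germ, so $j\in\{0,n\}$.

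(2) By (1), $0\notin f^j(S)$ for $j<n-1$, so $f^{n-1}$ is injective on $\overline S$. Hence $S$ contains at most one point $\zeta$ with $f^{n-1}(\zeta)=0$, and $F$ is injective on the closure of each of the at most two components of $S\setminus\{\zeta\}$. Let $S^-$ be the component adjacent to $a$. Boundary points of $S$ map to $a$, so the only boundary points of $S^-$ are $a$ and $\zeta$. If $\zeta$ did not exist we would have $S^-=H(a)$, against \eqref{E:exp}.

So $F$ maps $[a,\zeta]$ homeomorphically onto $[a,v]$. Write $[a,\zeta]\cap[a,v]=[a,w]$. By \eqref{E:exp}, $F(s)>s$ on $(a,w]$. Suppose $w\neq\zeta$. Then $w\ne v$ and $H(w)\subset S^-$. By injectivity, the connected set $F(H(w))$ misses $[a,F(w)]$, which contains $w$. It is adjacent to $F(w)\in H(w)$, so it lies in $H(w)$. This contradicts \eqref{E:exp}. Hence $\zeta=w\in(a,v)$.

(3) Let $S^+$ be the other component, and let $w$ be the first point of $[\zeta,v]$ with $F(w)\notin H(w)$. Then $w>\zeta$, and by continuity either $F(w)=w$ or $F(w)$ lies in a side branch $B$ at $w$. In both cases $(\zeta,w]\subset S^+$, and $F$ maps $[\zeta,w]$ homeomorphically onto $[v,F(w)]$, which contains $w$.

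In the second case, $F(B\cap\overline{S^+})$ is connected, is adjacent to $F(w)$, and misses $w$ by injectivity. So it lies in $B$, and does not contain $a$. Hence $B$ contains no boundary point of $S^+$, so $B\subset S^+$ and $F(B)\subseteq B$. This contradicts \eqref{E:exp}. Thus $F(w)=w$, and we set $a^+=w$. By (1) it has period $n$ and is characteristic. Finally, $F(s)\in H(s)$ for all $s\in(a,a^+)$.
\end{proof}

\begin{lemma}\label{L:above}
Every $s\in\K\setminus\Per$ with $s\ne v$ is a limit from above of points of $\Per$.
\end{lemma}

\begin{proof}
Take $s'\in(s,v)$, and let $j\ge1$ be minimal such that $f^j([s,s'])$ meets $H(s')$. Since $f^j(s)\notin H(s)$, there is a first point $s''\in(s,s']$ with $f^j(s'')=s'$. None of the first $j$ images of $[s,s'']$ contains $v$. So $f^j$ maps $[s,s'']$ homeomorphically onto $[f^j(s),s']\supseteq[s,s']$, and it has a fixed point $y\in[s,s'']$. We have $y\neq s$, and the cycle of $y$ avoids $H(s')$. Its characteristic point therefore lies in $(s,s']$.
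\end{proof}

\section{Kneading theory for arbitrary veins}\label{S:knead}

In this section we compute the Markov polynomials of all centers on $\V$ from a single function on $[\alpha,v]$.

\subsection{The kneading determinant}

Identify an arc with its indicator function, modulo finite sets. We consider only rational linear combinations $\varphi$ of arcs whose endpoints are not precritical, so the value $\varphi(0)$ is defined. The transfer operator $L\varphi(x)=\sum_{x'\in T,\,f(x')=x}\varphi(x')$ acts by
\begin{equation}\label{E:L}
L[x,x']=\begin{cases}[f(x),f(x')]&\text{if }0\notin[x,x'],\\ [f(x),v]+[f(x'),v]&\text{if }0\in[x,x'].\end{cases}
\end{equation}
Define $\ell(\varphi):=2\sum_{k\ge0}(L^k\varphi)(0)\,t^{k+1}$. For an arc $J$ this means
\begin{equation}\label{E:count}
\ell(J)=2\sum_{m\ge1}\#\{\text{precritical points of step $m$ in }J\}\;t^m .
\end{equation}
In particular $\ell(J)=t^m\ell(f^m(J))$ if $f^m$ is injective on $J$. For a finite set $X$, let $C(X)$ be the span of the arcs with endpoints in $X$. Set $D(t):=\det(I-tL|_{C(X_v)})$.

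\begin{definition}
The \emph{kneading determinant} of $s\in\K$ is the power series
\[
\Delta_s(t):=D(t)\,\bigl(1+\ell([s,v])\bigr).
\]
\end{definition}

\begin{theorem}\label{T:knead}
If $s\in\K$ is eventually periodic, then $\Delta_s$ is a rational function and $\Delta_s\doteq E_s$. In particular $\Delta_y\doteq\det(I-tM_{c_y})$ for $y\in\Per$.
\end{theorem}

\begin{proof}
Let $\widehat X$ be the union of $X_v$ and the orbit of $s$. For $a\in\K\cap\widehat X$, define an operator on $C(\widehat X)$ by
\[
L_a\varphi:=L\varphi-2\varphi(0)\,[a,v].
\]
If $f(x),f(x')\notin H(a)$, then $L_a[x,x']$ is given by \eqref{E:L} with $a$ in place of $v$. So $L_a$ preserves $C(X_a)$, and its matrix in the basis of edges is $N_{X_a}$. By Lemma \ref{L:Ta},
\begin{equation}\label{E:sub}
\det(I-tL_a|_{C(X_a)})\doteq E_a .
\end{equation}
Call an operator \emph{negligible} if each of its eigenvalues is zero or a root of unity.

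\smallskip
\noindent\emph{Claim: $L_a$ is negligible on $C(\widehat X)/C(X_a)$.}
\smallskip

We begin with a special case. Let $Y$ be a vertex set with $X_a\subseteq Y\subseteq\widehat X$ and $Y\cap H(a)\subseteq[a,v]$, and suppose $C(Y)$ is $L_a$-invariant. The classes of the arcs $\pm[x,x']$, with $x\in Y$ and $x'\in X_a$, span $C(Y)/C(X_a)$. If $0\notin[x,x']$, then $L_a[x,x']=[f(x),f(x')]$. Otherwise,
\[
L_a[x,x']=[f(x),v]-[a,v]+[f(x'),a]\equiv\pm[f(x),a]\pmod{C(X_a)},
\]
with the minus sign exactly when $f(x)\in(a,v]$. So $L_a$ maps a finite spanning set into itself. Hence it is negligible on $C(Y)/C(X_a)$; compare \cite[Lemma 4.5]{LTW25}.

We now prove the claim by downward induction on $a$. For $a=v$, take $Y=\widehat X$. For $a<v$, let $a^*$ be the next point of $\K\cap\widehat X$ above $a$. Then $T_{a^*}$ has no branch point in $(a,a^*)$. Indeed, let $w$ be the highest one. As $a^*$ is an endpoint of $T_{a^*}$, the set $H(w)$ contains no branch point of $T_{a^*}$. By Lemma \ref{L:Ta}, $w$ is then characteristic. Since $w\in\widehat X$, this contradicts the choice of $a^*$.

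Hence $Y:=X_{a^*}\cup X_a$ is a vertex set with hull $T_{a^*}$, and $Y\cap H(a)\subseteq(a,a^*]$. The space $C(Y)$ is $L_{a^*}$-invariant and contains $[a,a^*]$, while
\[
L_a\varphi=L_{a^*}\varphi-2\varphi(0)[a,a^*].
\]
So $C(Y)$ is $L_a$-invariant, and the two operators agree on $C(\widehat X)/C(Y)$. There they are negligible, by induction. The special case handles $C(Y)/C(X_a)$, and the claim follows.

Finally, $L_s$ is a rank one perturbation of $L=L_v$, so
\[
\det(I-tL_s|_{C(\widehat X)})=\det(I-tL|_{C(\widehat X)})\,\bigl(1+\ell([s,v])\bigr).
\]
By the claim and \eqref{E:sub}, the left side is $\doteq E_s$ and the right side is $\doteq\Delta_s$. The last assertion follows from \eqref{E:E}.
\end{proof}

\subsection{Continuity}

\begin{lemma}\label{L:cont}
Each $\Delta_s$ is holomorphic in $\D$, and $s\mapsto\Delta_s$ is continuous on $\K$ for locally uniform convergence.
\end{lemma}

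\begin{proof}
By Cramer's rule, $D\,\ell(\varphi)$ is a polynomial for $\varphi\in C(X_v)$. Let $w\in X_v$ and let $x$ be non-precritical. By \eqref{E:L},
\[
D\,\ell([w,x])=P+t\,D\,\ell([w',f(x)])
\]
for some $w'\in X_v$, where $P$ is either $0$ or $2tD+tD\,\ell([f(w),v])$. There are finitely many such $P$. Iterating, we see that the coefficients of the series $\Delta_s$ are uniformly bounded. If $s_i\to s$ in $\K$, then the least step of a precritical point in $[s_i,s]$ tends to infinity, since $s$ is not precritical. So $\Delta_{s_i}-\Delta_s=\pm D\,\ell([s_i,s])$ tends to $0$ coefficientwise.
\end{proof}

For $s\in\K$, let $1/\lambda(s)$ be the least modulus of a zero of $\Delta_s$ in $\D$, and put $\lambda(s)=1$ if there is none. By Hurwitz's theorem, $\lambda$ is continuous on $\K$. For $y\in\Per$ we have $\lambda(y)=\lambda(c_y)$.

For eventually periodic $s\ne\alpha$, the number $\lambda(s)$ is the spectral radius of $N_X$ for any vertex set $X$ with hull $T_s$. It is also the growth rate of the number of periodic points whose cycle lies in $T_s$. So $\lambda$ is nondecreasing on such points. Moreover $\lambda(\alpha)=1$, and $\lambda(a^+)=\lambda(a)$ for $a\in\Per$ by Lemma \ref{L:strip}(3).

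The next lemma is a form of the continuity of core entropy along veins \cite{Jun14}.

\begin{lemma}\label{L:cut}
We have $\lambda(y)<\lambda(v)$ for all $y\in\Per$. For $\mu\in(1,\lambda(v)]$, the point
\[
s(\mu):=\sup\{y\in\Per:\lambda(y)<\mu\}
\]
is a limit from below of points of $\Per$, and $\lambda(s(\mu))=\mu$. In particular, $\lambda(\Per)$ is dense in $[1,\lambda(v)]$, and $\lambda_\V=\lambda(v)$ is not attained on $\V$.
\end{lemma}

\begin{proof}
Let $X$ be the union of $X_v$ and the cycle of $y$. Every edge contains a precritical point, so it eventually covers the edge at $v$. That edge eventually covers a neighborhood of $\beta$. Since $f$ maps $[\beta,0]$ homeomorphically onto $[\beta,v]$, by \eqref{E:exp} it then covers $[\beta,v]$, whose images fill $T$. So $N_X$ is irreducible. The cycles in $T_y$ avoid the interior of the edge at $v$, so $\lambda(y)<\lambda(v)$ by the Perron--Frobenius theorem.

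The set defining $s=s(\mu)$ contains $y^+$ along with $y$, so it has no maximum. Hence $s$ is a limit from below, $\lambda(s)\le\mu$, and $\lambda(y)\ge\mu$ for all $y\in\Per$ with $y\ge s$. If $s\in\Per\cup\{v\}$, this gives $\lambda(s)=\mu$. Otherwise the same follows from Lemma \ref{L:above} and continuity.
\end{proof}

\section{Renormalization and cycles of zero entropy}\label{S:renorm}

To make a critical orbit follow a given cycle, we must be able to reach that cycle. Renormalization can prevent this. The purpose of this section is to show that a cycle of zero entropy can be reached wherever the entropy is not constant. Steps 2 and 3 below are a version of the estimates of Douady \cite{Dou95} and Jung \cite{Jun14} showing that entropy is constant on primitive small Mandelbrot sets.

\begin{definition}
A non-periodic point $u\in\K$ \emph{lands on} $x\in\Per$ if some iterate $f^k$ sends $u$ to $x$, and sends a germ of $[\alpha,v]$ at $u$ to the germ of $[x,v]$ at $x$. We put $\varepsilon=1$ if the germ at $u$ points toward $v$, and $\varepsilon=-1$ otherwise.
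\end{definition}

\begin{proposition}\label{P:reach}
Let $x_1,x_2\in\Per$ with $\lambda(x_1)<\lambda(x_2)$. Then some point $u\in(x_1,x_2)$ lands on a point $a\in\Per$ with $\lambda(a)=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:cut} we may shrink $J:=[x_1,x_2]$ so that $\lambda(x_1)>1$ and $J$ contains no branch point of $T$. Put $a_0=\alpha$ and $a_{i+1}=a_i^+$. Then $\lambda(a_i)=1$, so $a_i<x_1$ for all $i$.

For $y\in\Per$ define the continuous truncation $g_y:T_y\to T_y$ by $g_y(x)=f(x)$ if $f(x)\in T_y$, and $g_y(x)=y$ otherwise. Fix a vertex set $X$ with hull $T_y$, and let $J'$ be an arc joining two distinct periodic vertices. Then $g_y^k(J')$ is connected and nondegenerate, so it is the union of the edges reachable from $J'$ in $k$ steps in the graph of $N_X$.

Take $g=g_{x_2}$, with a vertex set containing $x_1$. Then $U:=\bigcup_{k\ge0}g^k(J)$ is a finite union of edges.

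Suppose first that $U$ contains the germ of $[a_i,v]$ at $a_i$, for some $i$. Then some $f^k$ maps a subarc of $J$ homeomorphically onto an arc $[a_i,w]\subset[a_i,v]$, with all intermediate images in $T_{x_2}$. Let $s$ be the endpoint sent to $a_i$; it differs from $x_1$ and $x_2$. Let $u$ be the highest point of its orbit in $J$. Since $T_{x_2}\cap H(x_1)=(x_1,x_2]$, the point $u$ is characteristic and lies in $(x_1,x_2)$. It is not periodic, and all germs at $u$ lie along $J$. So $u$ lands on $a_i$, and we are done.

From now on we assume that $U$ contains none of these germs, and we derive a contradiction. Under this assumption,
\begin{equation}\label{E:star}
\text{a component of $U$ which meets $H(a_i)$ is contained in $H(a_i)$.}
\end{equation}
Let $K_l$ be the component of $U$ containing $g^l(J)$. Since $x_2$ is periodic, the sequence $(K_l)$ is periodic, of least period $r$, say. Then $K_0,\dots,K_{r-1}$ are the distinct components of $U$.

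\smallskip
\noindent\emph{Step 1: $\lambda(x_2)\le2^{1/r}$.}
An edge of $K_{l+1}$ has at most two preimage arcs in $U$, and they lie in $K_l$. If there are two, then $0\in K_l$, so $K_{l+1}$ contains $g(0)=x_2$ and equals $K_0$. Hence at most $2^{\lceil N/r\rceil}$ paths of length $N$ in $U$ end at a given edge. Every cycle in $T_{x_2}$ lies in $T_{x_1}$ or in $U$. So $\lambda(x_2)\le\max\{\lambda(x_1),2^{1/r}\}$, which gives the bound.

\smallskip
\noindent\emph{Step 2: the orbit of $x_1$ escapes at some level.}
Write $y=x_1$ and $y_l=f^l(y)\in K_l$. Put $(n_0,S_0,\zeta_0)=(1,T,0)$, and
\[
(n_i,S_i,\zeta_i)=\bigl(n(a_{i-1}),S(a_{i-1}),\zeta(a_{i-1})\bigr)\qquad(i\ge1).
\]
The point $a_i$ has period $n_i$. By Lemma \ref{L:strip}, $F_i:=f^{n_i}$ is injective on each side of $\zeta_i$ in $S_i$, and $a_i$ has exactly one other $F_i$-preimage $a_i'$ in $S_i$. It is $-\alpha$ for $i=0$, and lies in $(a_{i-1},\zeta_i)$ for $i\ge1$. Both $[a_i,\zeta_i]$ and $[a_i',\zeta_i]$ are mapped homeomorphically onto $[a_i,v]$.

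The map $F_i$ permutes the germs at $a_i$. Let $\gamma_0,\dots,\gamma_{d-1}$ be the orbit of the germ $\gamma_0$ of $[a_i,v]$. Then $\gamma_{d-1}$ is the germ pointing to $\zeta_i$. So $d\ge2$ and $n_{i+1}=dn_i$.

Call $i$ \emph{good} if $y_l\in S_i$ whenever $n_i\mid l$. The index $0$ is good. If $i\ge1$ is good, then $y_l\in H(a_{i-1})$ only when $n_i\mid l$, by Lemma \ref{L:strip}(1). As $y_r\in K_0\subset H(a_{i-1})$ by \eqref{E:star}, we get $n_i\mid r$. Since $n_i\to\infty$, we can fix a good $i$ such that $i+1$ is not good. We write $a,a',n,\zeta,F$ for the data at level $i$.

We claim that $a'\in[a,y_{kn}]$ for some $k\ge0$. Suppose not. Let $l$ be a multiple of $n$ with $y_l\in H(a)$, for instance $l=0$. All the arcs $A_j:=(a,y_{l+jn}]$ lie in $S_i$. For $j\le d-2$, inductively, $A_j$ starts with the germ $\gamma_j$ and so misses $\zeta$; hence $F(A_j)=A_{j+1}$. The arc $A_{d-1}$ starts with $\gamma_{d-1}$ and misses $a'$. So $F(A_{d-1})$ starts with $\gamma_0$ and misses $a$, and it lies in $H(a)$. Therefore $A_0\subseteq S(a)=S_{i+1}$ and $y_{l+dn}\in H(a)$. By induction on $l$, the index $i+1$ is good, a contradiction.

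\smallskip
\noindent\emph{Step 3: $\lambda(x_1)\ge2^{1/r}$.}
Let $k$ be minimal with $a'\in[a,y_{kn}]$. Note that $f^j([a,a'])$ misses $H(y)$ for $0\le j<n$, by Lemma \ref{L:strip}(1).

Suppose $kn\ge r$. Then $y_{kn}$ and $y_{kn-r}$ lie in one component of $U$, and $a'\notin[a,y_{kn-r}]$. So this component contains the germ at $a'$ pointing toward $a$. Applying $g^n$, we find that $U$ contains $\gamma_0$, which we have excluded. Thus $kn<r$, and so $(k+1)n\le r$.

Now let $X$ be the union of $X_y$ and the orbit of $a'$. It is a vertex set with hull $T_y$. The connected set $g_y^{kn}([a,y])$ contains $a$ and $y_{kn}$, hence it contains $[a,a']$. Each half of $[a,a']$ covers $[a,y]$ under $f^n$. Therefore
\[
N_X^{(k+1)n}[a,y]\ \ge\ N_X^n[a,a']\ \ge\ 2\,[a,y]
\]
entrywise, and $\lambda(y)\ge2^{1/((k+1)n)}\ge2^{1/r}$.

Steps 1 and 3 contradict $\lambda(x_1)<\lambda(x_2)$.
\end{proof}

\section{Irreducibility of Markov polynomials}\label{S:irred}

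We now prove Theorem \ref{T:irred}.

\subsection{Closing up an orbit}

\begin{lemma}\label{L:close}
Suppose that $u$ lands on $x$, with time $k$ and sign $\varepsilon$. Put $m=k+N\,n(x)$.
\begin{enumerate}
\item If $w\in\Per$ and $x<w<u$, then for large $N$ there are points $u_N\to u$ which land on $w$ and satisfy
\[
\Delta_{u_N}=\Delta_u-\varepsilon t^m(\Delta_x-\Delta_w).
\]
\item For large $N$ there are points $y_N\in\Per$, with $y_N\to u$, such that
\[
(1-\varepsilon t^m)\,\Delta_{y_N}=\Delta_u-\varepsilon t^m\Delta_x .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $n=n(x)$, and note that $x<u<v$. By Lemma \ref{L:strip}(2), the successive preimages of $[x,v]$ under $f^n|_{[x,\zeta(x)]}$ shrink to $x$. Pull them back to $u$. For large $N$ we get arcs $I_N\subset[\alpha,v]$, with one endpoint at $u$ and on the side $\varepsilon$, which shrink to $u$ and which $f^m$ maps homeomorphically onto $[x,v]$.

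In case (1), let $s\in I_N$ be the preimage of $w$. In case (2), since $I_N\subset[x,v]$, let $s\in I_N$ be a fixed point of $f^m$, and put $w=s$. We check that $s$ is characteristic.

By Lemma \ref{L:side}, the points $f(u),\dots,f^k(u)$ lie in the component of $T\setminus\{u\}$ containing $0$. So they lie outside $\overline{H(u')}$ for some $u'<u$. For large $N$ we have $I_N\subset H(u')$, and the first $k$ images of $I_N$ avoid $H(u')$. At the times $k+jn\le m$, the orbit of $s$ lies in $(x,w]$ by Lemma \ref{L:strip}(2), and $w\le s$. At the other times between $k$ and $m$ it avoids $H(x)$, by Lemma \ref{L:strip}(1). From time $m$ on, it follows the cycle of $w$. So $s\in\K$, and in case (1) the point $s$ lands on $w$.

Finally, $f^m$ maps $[u,s]$ homeomorphically onto $[x,w]$. Hence
\[
\Delta_u-\Delta_s=\varepsilon D\,\ell([u,s])=\varepsilon t^mD\,\ell([x,w])=\varepsilon t^m(\Delta_x-\Delta_w),
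\]
which gives both formulas.
\end{proof}

\begin{example}
For $v=-2$ we have $\alpha=-1$, $D=(1+t)(1-2t)$ and $\Delta_\alpha=1-t$. The point $u=-\sqrt3$ lands on $\alpha$ from both sides, and $\Delta_u=(1-t)(1-2t^2)$. Part (2) gives the classical polynomials $1-2t^2\mp t^m$ of the real centers with growth rates tending to $\sqrt2$; compare \cite[\S3.1]{Jun14}.
\end{example}

\subsection{Factoring the kneading determinant}

A polynomial $h$ is \emph{reciprocal} if $t^{\deg h}h(1/t)=\pm h(t)$. The \emph{non-reciprocal part} of an integer polynomial is what remains after removing its irreducible reciprocal factors. We use the following theorem of Schinzel \cite{Sch67}, in the form given by Filaseta, Ford and Konyagin.

\begin{theorem}[\cite{FFK00}]\label{T:schinzel}
Let $P,Q$ be coprime in $\mathbb Z[t]$, with nonzero constant terms. Suppose that $-PQ$ is not an $e$-th power for any prime $e$, and that none of $\pm P,\pm Q$ is $4$ times a fourth power. Then, for all large $m$, the non-reciprocal part of $P(t)t^m+Q(t)$ is irreducible or equal to $\pm1$.
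\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:irred}]
Choose $c\in\V$ with $\lambda(c)>\mu_1$, and decrease $\mu_2$ so that $\mu_2\le\lambda(c)$. Any dyadic vein through $c$ has the same centers of growth rate less than $\lambda(c)$ as $\V$. So we may assume that $\V$ is dyadic, and that $c_0=c_x$ with $x\in\Per$. Shrink $(\mu_1,\mu_2)$ so that it contains the modulus of no zero of $\Delta_x$. By Lemma \ref{L:cut}, choose $x_1,x_2\in\Per$ with $\mu_1<\lambda(x_1)<\lambda(x_2)<\mu_2$.

\smallskip
\noindent\emph{Step 1: choosing $u$.}
By Proposition \ref{P:reach}, some $u_0\in(x_1,x_2)$ lands on a point $a$ with $\lambda(a)=1$. By Kronecker's theorem, $\Delta_a\doteq1$. If $\lambda(x)=1$, then $Z(c_0)\cap\D$ is empty; we replace $x$ by $a$ and take $u=u_0$.

Otherwise $a<x<u_0$. Lemma \ref{L:close}(1) gives, for infinitely many $m$, points $u\in(x_1,x_2)$ landing on $x$ with
\[
\Delta_u=\Delta_{u_0}\mp t^m(\Delta_a-\Delta_x).
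\]
Let $\tau$ be a zero of $\Delta_x$ which is not a root of unity. Then $\Delta_a(\tau)\ne0$, so $\Delta_u(\tau)=0$ for at most one $m$. Thus in both cases we can fix $u\in(x_1,x_2)$, landing on $x$, such that all common zeros of $\Delta_u$ and $\Delta_x$ are roots of unity.

Write $R:=\Delta_x/\Delta_u=B/A$, with $A,B\in\mathbb Z[t]$ coprime and $A(0)=B(0)=1$. Then $A\doteq\Delta_u$ and $B\doteq\Delta_x$. Let $y_N$, $m$ and $\varepsilon$ now be given by Lemma \ref{L:close}(2), and put $c_N:=c_{y_N}$. For large $N$ we have $x_1<y_N<x_2$, so $\mu_1<\lambda(c_N)<\mu_2$. By Theorem \ref{T:knead},
\[
\det(I-tM_{c_N})\doteq P_m:=A-\varepsilon t^mB .
\]

\smallskip
\noindent\emph{Step 2: the non-reciprocal part.}
We have $R=1+\ell([x,u])/(1+\ell([u,v]))$. Let $j$ be the least step of a precritical point in $[x,u]$. There is only one point of that step, because $f^{j-1}$ is injective on $[x,u]$. By \eqref{E:count},
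\[
R=1+2t^j+O(t^{j+1}),\qquad R\equiv1\pmod 2 .
\]
Suppose $\varepsilon AB$ is an $e$-th power, with $e$ prime. Then $A$ and $B$ are $e$-th powers of polynomials with constant term $1$. So $R=R_1^e$ with $R_1\in1+t\mathbb Z[[t]]$. Comparing the first nonconstant terms gives $e=2$ and $R_1=1+t^j+\cdots$. But $R_1^2\equiv1$ forces $R_1\equiv1\pmod2$, a contradiction.

The other exception in Theorem \ref{T:schinzel} is ruled out by the constant terms. So for large $m$ the non-reciprocal part of $P_m$ is irreducible or $\pm1$.

\smallskip
\noindent\emph{Step 3: reciprocal factors.}
We use a standard argument; see \cite[\S1]{SSS}. The function $R$ has a pole $\tau_0$ of modulus $1/\lambda(u)$. Since $\lambda(u)\in(\mu_1,\mu_2)$, it does not vanish at $1/\tau_0$. So $R(t)R(1/t)$ is not constant, and the set
\[
\Omega:=\{\tau\neq0: R(\tau)R(1/\tau)=1\}
\]
is finite.

A zero $\tau$ of $P_m$ satisfies $R(\tau)=\varepsilon\tau^{-m}$, because $A$ and $B$ are coprime. Hence every zero of a reciprocal factor of $P_m$ lies in $\Omega$. Also, a number which is not a root of unity is a zero of $P_m$ for at most one $m$. So for large $m$ all irreducible reciprocal factors are cyclotomic. Since $P_m(1/\lambda(c_N))=0$, this proves (1).

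\smallskip
\noindent\emph{Step 4: limits of conjugates.}
Let $z\in Z(c_0)\cap\D$, so that $B(1/z)=0$. On $\{|t|>1\}$ we have $t^{-m}P_m\to-\varepsilon B$ locally uniformly. By Hurwitz's theorem, zeros of $P_m$ converge to $1/z$. By (1), their reciprocals are conjugates of $\lambda(c_N)$.

Finally, take a disk centered on $S^1$ which misses $\Omega$ and the zeros of $AB$. Suppose $P_m$ has no zero in it for infinitely many $m$. The corresponding functions $\varepsilon t^mR$ omit $0$, $1$ and $\infty$, so they form a normal family. This is impossible, since they tend to $0$ inside $S^1$ and to $\infty$ outside. So for large $m$ the disk contains a zero of $P_m$, and it is not a root of unity because it lies outside $\Omega$. Every open set meeting $S^1$ contains such a disk, which proves (2).
\end{proof}

\section{Persistence for teapots of arbitrary veins}\label{S:pers}

Theorem \ref{T:irred} controls the closed unit disk. For the outside we need one more lemma.

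\begin{lemma}\label{L:outer}
Let $\V$ be dyadic and $\mu\in(1,\lambda_\V]$. If $|z|>1$ and $\Delta_{s(\mu)}(1/z)=0$, then $(z,\mu)\in\Upsilon^{\Gal}_\V$.
\end{lemma}

\begin{proof}
By Theorem \ref{T:irred}, there are $y_j\in\Per$ with $\lambda(y_j)<\mu$ and $\lambda(y_j)\to\mu$, such that all eigenvalues of $M_{c_{y_j}}$ outside $\overline\D$ are conjugate to $\lambda(y_j)$. We have $y_j<s(\mu)$. Each $y\in\Per$ below $s(\mu)$ has $\lambda(y)<\mu$, so it is eventually exceeded by $y_j$. By Lemma \ref{L:cut}, $y_j\to s(\mu)$. Lemma \ref{L:cont} and Hurwitz's theorem now give zeros of $\Delta_{y_j}$ converging to $1/z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $c\in\V$ with $\lambda(c)<\lambda_\V$. Applying Theorem \ref{T:irred} to arbitrarily short intervals, we get
\begin{equation}\label{E:vert}
\bigl(S^1\cup(Z(c)\cap\D)\bigr)\times[\lambda(c),\lambda_\V]\subseteq\Upsilon^{\Gal}_\V .
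\end{equation}
The first center on $\V$ has growth rate $1$, so (2) follows.

If $(z,\lambda)\in\Upsilon_\V$ with $z\in\D$ and $\lambda<\lambda_\V$, then it is a limit of points $(z_j,\lambda(c_j))$ with $z_j\in Z(c_j)\cap\D$. By \eqref{E:vert} and closedness, $\{z\}\times[\lambda,\lambda_\V]\subseteq\Upsilon^{\Gal}_\V$. This proves (1) for both teapots, the case $\lambda=\lambda_\V$ being trivial.

For (3), it suffices to show that $(z,\mu)\in\Upsilon^{\Gal}_\V$ whenever $\mu=\lambda(c)<\lambda_\V$ with $c\in\V$, and $z\in\mathcal Z(\mu)$. For $|z|\le1$ this is \eqref{E:vert}. Let $|z|>1$, so that $\mu>1$. Choose a dyadic vein through a center of $\V$ of growth rate greater than $\mu$. It has the same teapots as $\V$ near height $\mu$, so we may assume $\V$ is dyadic.

Write $c=c_y$; then $s(\mu)\le y$. By Lemma \ref{L:above}, $s(\mu)$ lies in the closure of $\Per\cap[s(\mu),y]$. Every point $y'$ of this set has $\lambda(y')=\mu$, so $\Delta_{y'}(1/z)=0$ by the definition of $\mathcal Z(\mu)$. Lemma \ref{L:cont} gives $\Delta_{s(\mu)}(1/z)=0$, and Lemma \ref{L:outer} applies. Finally, $\lambda_\V$ is not attained on a dyadic vein, by Lemma \ref{L:cut}.
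\end{proof}

\begin{proof}[Proof of Corollary \ref{C:conj}]
The definition of $\Upsilon_{p/q}$ in \cite{LTW25} does not discard the eigenvalue $0$, so we check that it does not occur. For a center $c$ on a principal vein, the only possible branch point of the Hubbard tree is $\alpha$. Hence $f_c$ permutes the set $X$ of vertices. The boundary map identifies $\mathbb F_2$-combinations of edges with the vectors of even weight in $\mathbb F_2^X$, and there $M_c$ acts by this permutation. So $\det M_c$ is odd. Now apply Theorem \ref{T:main}(3).
\end{proof}

\section{The Thurston set}\label{S:set}

\begin{proof}[Proof of Corollary \ref{C:global}]
Every center lies on a dyadic vein, so \eqref{E:vert} accounts for $S^1$ and for all nonzero eigenvalues in $\D$. By \cite[Theorem 1.1]{LTW25}, the union of $S^1$ with the eigenvalues outside $\overline\D$ depends continuously on the rational external angle, in the Hausdorff topology. So an eigenvalue outside $\overline\D$ is a limit of eigenvalues of dyadic tips $v$. For such a tip $s(\lambda(v))=v$, by Lemma \ref{L:cut}. By Lemma \ref{L:outer}, its eigenvalues outside $\overline\D$ are limits of Galois conjugates of growth rates of centers.
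\end{proof}

For Theorem \ref{T:disc} we use the principal vein kneading polynomials of \cite[Theorem 1.2 and \S7]{LTW25}, after translating their variable by $1$. A center on the $\frac pq$-principal vein determines a word $w=w_1\cdots w_k$ in $\{0,1,2\}$, namely the simplified itinerary of the critical value before it reaches the critical point. The word starts with $2$, every $1$ is followed by a $2$, and $22$ does not occur. Set
\[
\Phi_0(y)=z(y+2),\qquad\Phi_1(y)=-zy,\qquad\Phi_2(y)=-z^{q-1}y,
\]
and $Y_w(z):=\Phi_{w_k}\circ\dots\circ\Phi_{w_1}(z)$. The eigenvalues in $\D$ are the zeros of $1+Y_w$ in $\D$.

\begin{proof}[Proof of Theorem \ref{T:disc}]
The polynomials $Y_w$ have coefficients bounded by $2$, so they are equicontinuous near $-\frac12$. At $z=-\frac12$, since $q\ge3$, the interval $I=[-\frac87,\frac27]$ contains $z$ and is mapped into itself by all three maps. Moreover,
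\[
\Phi_0(I)=[-\tfrac87,-\tfrac37],\quad \Phi_1\Phi_0(I)=[-\tfrac47,-\tfrac3{14}],\quad \Phi_0\Phi_0(I)=[-\tfrac{11}{14},-\tfrac37],\quad\Phi_2(I)\subseteq[-\tfrac27,\tfrac27].
\]
If $w$ ends in $2$ or in $00$, then $1+Y_w(-\frac12)\ge\frac3{14}$. Such words give no zeros in a fixed neighborhood of $-\frac12$.

Every other word has the form $w=w'(21)^{i-1}20$, where $i\ge1$ and $w'$ is empty or ends in $0$ or $01$. Then
\begin{equation}\label{E:half}
1+Y_w=1+2z-z^{qi}\,Y_{w'},\qquad \tfrac3{14}\le|Y_{w'}(-\tfrac12)|\le\tfrac87 .
\end{equation}
So a zero $z$ close to $-\frac12$ satisfies $\frac15|z|^{qi}<|1+2z|<\frac65|z|^{qi}$. As $z\to-\frac12$, these bounds force $i\to\infty$ and $qi\,|1+2z|\to0$. Hence $|2z|^{qi}\to1$. Every eigenvalue close enough to $-\frac12$ therefore satisfies
\[
0.19\cdot2^{-qi}<|1+2z|<1.25\cdot2^{-qi}\qquad\text{for some }i.
\]
Since $0.19\cdot2^q\ge1.52$, the circles $|1+2z|=1.4\cdot2^{-qi}$ are disjoint from $\Sigma_{p/q}$ for all large $i$.

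The binary word $1\,0\,0\,1^{2i}\,0$, followed by the critical point, satisfies the admissibility condition of \cite{MT88}. So it is the itinerary of a real center. By surgery and recoding \cite[\S8]{LTW25}, the word $2001(21)^{i-1}20$ occurs on every principal vein. By \eqref{E:half} and Hurwitz's theorem, these words give eigenvalues $z_i\to-\frac12$, with $z_i\ne-\frac12$.

Thus $-\frac12\in\Sigma_{p/q}$. The circles show that it is a component by itself, and that the $z_i$ lie in infinitely many components. By \eqref{E:vert}, the points $(z_i,\lambda_\V)$ lie in $\Upsilon_{p/q}$. Since $\Upsilon_{p/q}$ projects into $\Sigma_{p/q}$, it too has infinitely many components.
\end{proof}

\begin{thebibliography}{BDLW21}

\bibitem[BDLW21]{BDLW21}
H.~Bray, D.~Davis, K.~Lindsey, and C.~Wu.
The shape of Thurston's Master Teapot.
\emph{Adv. Math.}, 377:107481, 2021.

\bibitem[BKS11]{BKS11}
H.~Bruin, A.~Kaffl, and D.~Schleicher.
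\emph{Symbolic dynamics of quadratic polynomials}.
Manuscript, 2011.

\bibitem[DH84]{DH84}
A.~Douady and J.~Hubbard.
\emph{Exploring the Mandelbrot set. The Orsay notes}, 1984.

\bibitem[Dou95]{Dou95}
A.~Douady.
Topological entropy of unimodal maps: monotonicity for quadratic polynomials.
In \emph{Real and complex dynamical systems}, pages 65--87. Kluwer, 1995.

\bibitem[DS20]{DS20}
D.~Dudko and D.~Schleicher.
Core entropy of quadratic polynomials.
\emph{Arnold Math. J.}, 2020.

\bibitem[FFK00]{FFK00}
M.~Filaseta, K.~Ford, and S.~Konyagin.
On an irreducibility theorem of A.~Schinzel associated with coverings of the integers.
\emph{Illinois J. Math.}, 44(3):633--643, 2000.

\bibitem[Jun14]{Jun14}
W.~Jung.
Core entropy and biaccessibility of quadratic polynomials.
arXiv:1401.4792, 2014.

\bibitem[LTW25]{LTW25}
K.~Lindsey, G.~Tiozzo, and C.~Wu.
Master Teapots and entropy algorithms for the Mandelbrot set.
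\emph{Trans. Amer. Math. Soc.}, 378, 2025. Numbering follows arXiv:2112.14590.

\bibitem[LW23]{LW23}
K.~Lindsey and C.~Wu.
A characterization of Thurston's Master Teapot.
\emph{Ergodic Theory Dynam. Systems}, 43, 2023.

\bibitem[Mil00]{Mil00}
J.~Milnor.
Periodic orbits, external rays and the Mandelbrot set: an expository account.
\emph{Ast\'erisque}, 261:277--333, 2000.

\bibitem[MT88]{MT88}
J.~Milnor and W.~Thurston.
On iterated maps of the interval.
In \emph{Dynamical systems}, Lecture Notes in Math. 1342, pages 465--563. Springer, 1988.

\bibitem[Sch67]{Sch67}
A.~Schinzel.
Reducibility of polynomials and covering systems of congruences.
\emph{Acta Arith.}, 13:91--101, 1967.

\bibitem[SSS18]{SSS}
W.~Sawin, M.~Shusterman, and M.~Stoll.
Irreducibility of polynomials with a large gap.
arXiv:1803.10811, 2018.

\bibitem[Thu14]{Thu14}
W.~Thurston.
Entropy in dimension one.
In \emph{Frontiers in complex dynamics}, pages 339--384. Princeton Univ. Press, 2014.

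\bibitem[Tio20]{Tio20}
G.~Tiozzo.
Galois conjugates of entropies of real unimodal maps.
\emph{Int. Math. Res. Not. IMRN}, 2020:607--640, 2020.

\bibitem[Wu23]{Wu23}
C.~Wu.
Concatenations of periodic words in subshifts defined by linear orders and poles of the Artin--Mazur zeta function.
arXiv:2311.17881, 2023.

\end{thebibliography}

\end{document}
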